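\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemm}[Prop]{Lemma}
\newtheorem{Theo}[Prop]{Theorem}
\newtheorem{Coro}[Prop]{Corollary}
\newtheorem{Nota}[Prop]{Remark}
\newtheorem{Ejem}[Prop]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\FIN}{\hfill$\bullet$\medskip}

\title{\sc Optimal distribution-free inference for Galton's index of stochastic dominance.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galton's rank order statistic estimates the proportion $\gamma(F,G)$ of quantile levels at which stochastic dominance fails. Its rate and its limit law depend on how the two quantile functions meet, which is unknown in practice. We show that optimal inference does not require this knowledge. An explicit rank-based interval covers $\gamma(F,G)$ at the nominal level for all distributions and all sample sizes. We compare it, at each individual pair $(F,G)$, with the shortest valid interval designed for that pair. Up to constant factors in length and sample size, it is optimal whenever the P-P curve has power-like behaviour at its ends, whatever the contact set. For completely arbitrary pairs it loses at most a factor $\sqrt{\log n}$, and we prove that no procedure avoids this loss, up to iterated logarithms. A calibrated version is still valid in finite samples and attains the asymptotic power envelope for testing approximate stochastic dominance, both for finitely many simple crossings and for a single contact of any order.
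\end{abstract}

\noindent
{\it Keywords:} Galton rank order statistic, approximate stochastic dominance, honest confidence intervals, adaptation, contact set, power envelope.

\section{Introduction and main results}

Darwin once asked Galton whether fifteen cross-fertilized plants had really outgrown fifteen self-fertilized ones. Galton sorted each group by height and compared the plants of equal rank. The crossed plant lost only twice (see \cite{Hodges}). In present terms, he had computed the empirical version of
$$
\gamma(F,G):=\ell\{t\in(0,1):F^{-1}(t)>G^{-1}(t)\},
$$
where $F$ and $G$ are the distribution functions (d.f.'s) of control and treatment, $F^{-1}(t)=\inf\{x:F(x)\ge t\}$, and $\ell$ is Lebesgue measure.

The index vanishes exactly when $G$ stochastically dominates $F$. Dominance itself cannot be confirmed by any test \cite{Berger}. For this reason \'Alvarez-Esteban, del Barrio, Cuesta-Albertos and Matr\'an \cite{Alv} proposed testing
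\begin{equation}\label{test}
H_0:\gamma(F,G)\ge\gamma_0\qquad\mbox{against}\qquad H_a:\gamma(F,G)<\gamma_0,
\end{equation}
or, equivalently, giving confidence bounds for $\gamma(F,G)$. Rejection means that the treatment is at least as good as the control at a fraction $1-\gamma_0$ of the quantile levels.

Work on this problem has centred on the distribution of $\hat\gamma=\gamma(F_n,G_m)$, where $F_n,G_m$ are the empirical d.f.'s of two independent samples. For $n=m$ and continuous $F=G$ the distribution is uniform \cite{ChungFeller,Hodges}, and unnormalized limits for $F\ne G$ appear in \cite{Gross}. The case of one crossing is treated in \cite{Alv}. Under a density ratio model, \cite{ZHC} allows several crossings and \cite{ZYC} justifies the bootstrap. The most complete account is due to del Barrio, Cuesta-Albertos and Matr\'an \cite{BCM} (see also \cite{BCM0}). Write $h(t)=F(G^{-1}(t))-t$. They prove that $\hat\gamma$ is strongly consistent if and only if the contact set $\tilde\Gamma=\{h=0\}$ is null. For finitely many regular contact points they obtain limit laws. An inner contact of order $r$ produces the rate $n^{-1/(2r)}$, a contact at $0$ or $1$ produces $n^{-1/(2r-1)}$, and most of the limits are not Gaussian.

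These results explain why \eqref{test} is difficult. To apply them one must know the position, order and type of the contacts, and arbitrarily small changes of $F$ and $G$ alter all three. A valid interval can be obtained by projecting a simultaneous band \cite{DS,GK,DW}, but it then pays for simultaneity. Kolmogorov bands cannot give lengths of smaller order than $n^{-1/2}$, and weighted bands carry an iterated logarithm. To our knowledge, the best accuracy of a valid procedure for $\gamma(F,G)$ has not been determined, and no valid procedure has been shown to attain all the rates of \cite{BCM}. This paper addresses both questions for arbitrary d.f.'s.

\subsection{Main results}

Let $P=(F,G)$ be any pair of d.f.'s, and set $\hat P=(F_n,G_m)$, $N=\min(n,m)$ and $\tau(t)=\min(t,1-t)$. We call an interval $I$ {\it honest} if $\PP_P(\gamma(P)\in I)\ge1-\alpha$ for every $P$, at the given sample sizes.

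Our results are expressed through one function. With $\vartheta(u)=\arcsin\sqrt u$, define the {\it standardized gap}
\begin{equation}\label{defz}
z_P(t):=\sup_{x\in\mathbb R}\min\Big\{\sqrt n\,\big[\vartheta(t)-\vartheta(F(x))\big],\ \sqrt m\,\big[\vartheta(G(x))-\vartheta(t)\big]\Big\}.
\end{equation}
It is a signed distance from $(t,t)$ to the P-P curve, measured in units of sampling error. The quantity
$$
\Lambda(c):=\int_0^1e^{-c\,z_P(t)^2}dt
$$
is the effective size of the contact set at sample sizes $n,m$. Multiplying $c$ by a constant has the same effect as multiplying both sample sizes by that constant.

The empirical gap $\hat z=z_{\hat P}$ depends only on the ranks. Put
$$
\kappa=\sqrt{\log(8/\alpha)},\qquad
\hat\rho=\frac12\int_0^1\min\big\{1,e^{\kappa^2-\hat z(t)^2}\big\}dt,
$$
and
\begin{equation}\label{defI}
I_\alpha:=\big[\ \ell\{\hat z>\kappa\}-\hat\rho,\ \ \ell\{\hat z\ge-\kappa\}+\hat\rho\ \big].
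\end{equation}
This interval contains $\hat\gamma$ and has no tuning parameter. The threshold $\kappa$ is a pointwise critical value, with no correction for multiplicity.

\begin{Theo}\label{upper}
For every $\alpha\in(0,1)$ and all $n,m\ge1$, the interval $I_\alpha$ is honest. Moreover, for arbitrary $F$ and $G$,
$$
\EE_P|\hat\gamma-\gamma(P)|\le2\Lambda(1)\qquad\mbox{and}\qquad
\EE_P\,\ell(I_\alpha)\le\frac{64}\alpha\,\Lambda(1/3).
$$
\end{Theo}

From now on $0<\alpha<1/2$. Worst-case length is uninformative here, since it does not tend to zero. We use instead the benchmark of Cai, Low and Xia \cite{CLX},
$$
L_{n,m}(P):=\inf\{\EE_P\,\ell(I):\ I\mbox{ is honest}\}.
$$
The competing interval may be designed for the particular pair $P$, with full knowledge of its contacts. Split $(0,1)$ into the blocks $J_k=\{2^{-k-1}<\tau\le2^{-k}\}$, $k\ge1$, and let $\Lambda_k(c)=\int_{J_k}e^{-cz_P^2}$.

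\begin{Theo}\label{lower}
There is $c_\alpha>0$, depending only on $\alpha$, such that for all $F,G,n,m$,
$$
L_{n,m}(P)\ge c_\alpha\Big(\sum_{k\ge1}\Lambda_k(1000)^2\Big)^{1/2}+\frac{c_\alpha}N .
$$
\end{Theo}

Apart from constants, the two bounds are the $\ell^1$ and $\ell^2$ norms of the same sequence. They can differ only when many scales near $0$ or $1$ contribute comparable amounts. We say that $P$ has {\it power tails} if, near each endpoint of $(0,1)$, $h$ has constant sign and $\min(|h|,\tau)\asymp\tau^r$ for some $r\ge1$, which may depend on the endpoint. This covers the regular extremal contacts of \cite{BCM} and endpoints without contact. It puts no restriction on $F$ and $G$ away from the endpoints.

\begin{Coro}\label{oracle}
Let $I_\alpha$ be computed from samples of sizes $3000n$ and $3000m$.
\begin{itemize}
\item[(i)] For all $F,G,n,m$, writing $L=L_{n,m}(P)$,
$$
\EE_P\,\ell(I_\alpha)\le C_\alpha L\sqrt{\log(e/L)}\le C'_\alpha L\sqrt{\log(eN)} .
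$$
\item[(ii)] If $P$ has power tails and $n\asymp m$, then $\EE_P\,\ell(I_\alpha)\le C\,L_{n,m}(P)$. The constant depends only on $\alpha$ and on the constants, exponents and neighbourhoods in these two assumptions.
\end{itemize}
\end{Coro}

The factor $3000$ has not been optimized. It can be absorbed into $C$ whenever $\Lambda$ decays like a power of $N$ or of $\log N$. In particular, the rates found in \cite{BCM} are the optimal lengths of honest intervals, and the single interval \eqref{defI} attains all of them. Subsection \ref{examples} gives the details, together with examples of fractal contact sets and contacts of infinite order.

The logarithm in (i) is a feature of the problem. No procedure, with any fixed multiple of the data, is optimal up to constants at all pairs.

\begin{Theo}\label{price}
Fix an integer $M\ge1$. For all large $n$ and every honest interval $I$ based on two samples of size $Mn$, there is a pair $P$, with densities between $1/2$ and $3/2$ on $[0,1]$, such that
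$$
\EE_P\,\ell(I)\ge c_\alpha\frac{\sqrt{\log n}}{(\log\log n)^{5/2}}\,L_{n,n}(P).
$$
\end{Theo}

Our last result concerns exact constants in the testing problem \eqref{test}. Let $\Pi_{n,m}(P,\gamma_0)$ be the power envelope, that is, the supremum of the power at $P$ over all tests whose rejection probability is at most $\alpha$ throughout $H_0$. Put $e_N=1/(\sqrt N\log 2N)$. In Section \ref{efficiency} we construct a rank statistic $\overline\gamma$ with the following properties.

\begin{Theo}\label{envelope}
\begin{itemize}
\item[(i)] For all $F,G,n,m$ we have $\PP_P(\gamma(P)\le\overline\gamma)\ge1-\alpha$, and $\overline\gamma$ never exceeds the upper end of $I_{\alpha/2}$.
\item[(ii)] Let $F,G$ be carried by the same open interval, with continuous positive densities $f,g$ there. Suppose that $|h|\ge c\tau^r$ near $0$ and $1$ for some $c>0$ and $1\le r<3/2$. Let $h$ have finitely many zeros $t_1,\dots,t_k$ in $(0,1)$, $k\geq1$, and put $x_i=G^{-1}(t_i)$. Assume that either $k=1$, or $f(x_i)\ne g(x_i)$ for all $i$. If $N\to\infty$ and $n/(n+m)\to\lambda\in(0,1)$, then
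$$
\Pi_{n,m}(P,\gamma_0)-\PP_P(\overline\gamma<\gamma_0)\to0
$$
uniformly over $\gamma_0\in(\gamma(P)+2e_N,\,1]$.
\end{itemize}
\end{Theo}

Thus the test that rejects when $\overline\gamma<\gamma_0$ has level $\alpha$ in finite samples over the whole null hypothesis, and is asymptotically most powerful at all these alternatives. Since $e_N=o(N^{-1/2})$, local alternatives are included. When $k=1$ the contact may be a crossing or a tangency of any order, finite or not. For simple crossings, $\overline\gamma$ is asymptotically as tight as the normal confidence bound with known variance.

The two procedures have different roles. The interval $I_\alpha$ is easy to compute but conservative: at a single simple crossing and $\alpha=0.05$, it is asymptotically about five to seven times as long as the normal interval. The bound $\overline\gamma$ shows that universal validity does not force this loss. It involves a supremum over a set of d.f.'s, for which we do not provide an efficient algorithm.

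\subsection{Organization of the paper}

Section \ref{gaps} relates the standardized gap to the contact set and controls its sampling error. Section \ref{validity} proves Theorem \ref{upper}. Section \ref{lengths} proves Theorem \ref{lower}, Corollary \ref{oracle} and Theorem \ref{price}, and ends with examples. Section \ref{efficiency} is devoted to Theorem \ref{envelope}. Two standard deviation inequalities are proved in the Appendix.

\subsection{Notation}

We write $S_P=\{t:F^{-1}(t)>G^{-1}(t)\}$, so that $\gamma(P)=\ell(S_P)$. The subscript $P$ is dropped when the pair is clear. The mass given by $F$ to an interval $E$ is $F(E)$. For $P=(F,G)$ and $Q=(\tilde F,\tilde G)$ let
$$
d(P,Q)=\sup_E\max\big\{\sqrt n\,|\vartheta(F(E))-\vartheta(\tilde F(E))|,\ \sqrt m\,|\vartheta(G(E))-\vartheta(\tilde G(E))|\big\},
$$
where $E$ runs over all intervals, including points and half-lines. Set
$$
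\beta=\frac{\alpha}{2(n+m)},\qquad R=3+\sqrt{\log(4(n+m)^3/\alpha)}.
$$
By Lemma \ref{multiscale}, $\PP_P(d(\hat P,P)>R)\le\beta$ for every $P$.

Samples are realized as $X_i=F^{-1}(U_i)$ and $Y_j=G^{-1}(V_j)$, with independent uniform variables $U_i,V_j$. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means that a ratio lies between two such constants. Finally, $\Phi$ is the standard normal d.f. and $q_\alpha=\Phi^{-1}(1-\alpha)$.

\section{Standardized gaps and contact sets}\label{gaps}

We use two elementary facts throughout. The first is
\begin{equation}\label{inS}
t\in S_P\iff F(x)<t\le G(x)\ \mbox{ for some }x\iff F(G^{-1}(t))<t.
\end{equation}
For the second, let $u,t\in[0,1]$ and $y=|\vartheta(u)-\vartheta(t)|$. Then $|u-t|=\sin y\,\sin(\vartheta(u)+\vartheta(t))$, and the last factor lies between $\max(\sin y,\sqrt{\tau(t)})$ and $2\sqrt{\tau(t)}+y$. Hence
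\begin{equation}\label{arcsine}
\frac4{\pi^2}\,y\max\big(y,\sqrt{\tau(t)}\big)\le|u-t|\le y\min\big(1,2\sqrt{\tau(t)}+y\big).
\end{equation}
For fixed $t$, denote the two terms in \eqref{defz} by $a(x)$ and $b(x)$. Then $a$ is nonincreasing, $b$ is nondecreasing, and $z(t)=\sup_x\min(a(x),b(x))$.

\begin{Lemm}\label{basic}
For arbitrary pairs $P,Q$, all $t,t'\in(0,1)$ and $y\ge0$:
\begin{itemize}
\item[a)] $z_P\ge0$ on $S_P$, and $z_P\le0$ outside $S_P$.
\item[b)] $|z_P(t)-z_Q(t)|\le d(P,Q)$ and $|z_P(t)-z_P(t')|\le\sqrt{n\vee m}\,|\vartheta(t)-\vartheta(t')|$.
\item[c)] Each of the events $\{\hat z(t)>z_P(t)+y\}$ and $\{\hat z(t)<z_P(t)-y\}$ has $\PP_P$-probability at most $2e^{-y^2}$.
\end{itemize}
\end{Lemm}
\textbf{Proof.} Part a) follows from \eqref{inS} and part b) from the definition.

For c), let $\hat a,\hat b$ be the empirical versions of $a,b$. Choose $x$ with $\min(a(x),b(x))>z(t)-\ep$. If $\hat z(t)<z(t)-y$, then $\hat a(x)-a(x)$ or $\hat b(x)-b(x)$ is less than $-y+\ep$. Apply Lemma \ref{binomial} and let $\ep\to0$.

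For the upper tail, the set $E=\{x:a(x)>z(t)\}$ is a left half-line, possibly empty or all of $\mathbb R$. We have $b\le z(t)$ on $E$ and $a\le z(t)$ on $E^c$, while
$$
\hat z(t)\le\max\big(\sup\nolimits_E\hat b,\ \sup\nolimits_{E^c}\hat a\big),
$$
where a supremum over the empty set is omitted. Now $\sup_EG_m$ and $\inf_{E^c}F_n$ are empirical masses of fixed sets, with means $\sup_EG$ and $\inf_{E^c}F$. So Lemma \ref{binomial} applies to each term. \FIN

To evaluate $z$ we compare it with the unstandardized gap
$$
\delta(t)=\sup_x\min\{t-F(x),\,G(x)-t\},
$$
a continuous function that does not depend on the sample sizes.

\begin{Lemm}\label{compare}
\begin{itemize}
\item[a)] $|\delta|\le\min(|h|,\tau)$. If $0<s<\tau(t)$ and either $h(t+s)\le-2s$ or $h(t-s)\ge2s$, then $|\delta(t)|\ge s$.
\item[b)] $\frac14\sqrt{N/\tau}\,|\delta|\le|z|\le3\sqrt{(n\vee m)/\tau}\,|\delta|$.
\end{itemize}
\end{Lemm}
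\textbf{Proof.} Clearly $\delta\le\tau$, and letting $x\to\pm\infty$ gives $\delta\ge-\tau$. Let $|s|<\tau(t)$ and $x_0=G^{-1}(t+s)$. Then $G(x_0)-t\ge s$ and $t-F(x_0)=-s-h(t+s)$. Moreover, $G(x)-t>s$ implies $x\ge x_0$. So $\delta(t)$ lies between $s$ and $-s-h(t+s)$. Using this with $0$, $s$ and $-s$ gives a).

For b), extend $\vartheta$ by constants outside $[0,1]$ and put $\phi_1(s)=\sqrt n[\vartheta(t)-\vartheta(t-s)]$, $\phi_2(s)=\sqrt m[\vartheta(t+s)-\vartheta(t)]$. These functions are continuous and nondecreasing, and $a=\phi_1(t-F)$, $b=\phi_2(G-t)$. Hence $z(t)$ lies between $\phi_1(\delta(t))$ and $\phi_2(\delta(t))$. Now use \eqref{arcsine} and $|\delta|\le\tau$. \FIN

Three consequences of a) will be needed. First, $|\delta|\asymp|h|$ near an inner zero around which $h$ is Lipschitz. Second, power tails give $|\delta|\asymp\tau^r$ near the endpoints. Third, $\{\delta=0\}$ and $\tilde\Gamma$ differ only at the countably many discontinuities of $h$. By b), it follows that $\Lambda(c)\to\ell(\tilde\Gamma)$ as $N\to\infty$. Theorems \ref{upper} and \ref{lower} therefore show that the expected length of $I_\alpha$ tends to zero when $\ell(\tilde\Gamma)=0$, and that this fails for every honest interval when $\ell(\tilde\Gamma)>0$.

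\section{Validity of the confidence interval}\label{validity}

A pointwise threshold will misclassify some levels $t$. We do not try to prevent this, and only bound the measure of those levels. The device is to integrate over the event on which the bound fails, as in the proof that expected shortfall is subadditive \cite{AT}.

\medskip\noindent
\textbf{Proof of Theorem \ref{upper}.} Put $\xi=\hat z-z$. By Lemma \ref{basic} a), a level $t\in S_P\setminus S_{\hat P}$ has $\xi(t)\le-|z(t)|$, and a level $t\in S_{\hat P}\setminus S_P$ has $\xi(t)\ge|z(t)|$. Lemma \ref{basic} c) and Fubini's theorem give $\EE|\hat\gamma-\gamma|\le2\Lambda(1)$.

For the coverage, let
$$
\Delta=\ell\{t\in S_P:\hat z(t)<-\kappa\}+\ell\{t\notin S_P:\hat z(t)>\kappa\}.
$$
Then $\gamma(P)\in I_\alpha$ outside the event $\mathcal E=\{\Delta>\hat\rho\}$. As before,
\begin{equation}\label{EDelta}
\EE\Delta\le2\int_0^1e^{-(|z(t)|+\kappa)^2}dt .
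\end{equation}
Suppose that $\PP(\mathcal E)\ge\alpha$. For each $t$ we have $\PP(|\xi(t)|>\kappa)\le4e^{-\kappa^2}=\alpha/2$, so the event $\mathcal E\cap\{|\xi(t)|\le\kappa\}$ has probability at least $\alpha/2$. On this event $|\hat z(t)|\vee\kappa\le|z(t)|+\kappa$. Since $\hat\rho=\frac4\alpha\int_0^1e^{-(|\hat z|\vee\kappa)^2}$, Fubini's theorem and \eqref{EDelta} yield
$$
\EE[\hat\rho\,1_{\mathcal E}]\ge\frac4\alpha\cdot\frac\alpha2\int_0^1e^{-(|z(t)|+\kappa)^2}dt\ge\EE[\Delta1_{\mathcal E}].
$$
This contradicts the definition of $\mathcal E$. Hence $\PP(\mathcal E)<\alpha$.

Finally,
$$
\ell(I_\alpha)=\ell\{|\hat z|\le\kappa\}+2\hat\rho\le4\hat\rho\le\frac{16}\alpha\int_0^1e^{-\hat z^2}.
$$
We have $\hat z^2\ge z^2/3-\xi^2/2$, and Lemma \ref{basic} c) gives $\EE e^{\xi(t)^2/2}\le\int_0^\infty\min(1,4u^{-2})du=4$. The bound on the expected length follows. \FIN

\section{Optimal lengths}\label{lengths}

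We perturb $P$ separately on each dyadic scale. Let $w$ be the continuous function that equals $1$ on $[1/4,2]$, vanishes outside $[1/8,4]$, and is linear in between. Put $\varphi_k(u)=2^{-k/2}w(2^k\tau(u))$ for $u\in[0,1]$. Then
\begin{equation}\label{tent}
\varphi_k(0)=\varphi_k(1)=0,\qquad|\varphi_k'|\le8\cdot2^{k/2},\qquad\int_0^1(\varphi_k')^2\le17.
\end{equation}
Let $\mathcal K$ be a finite set of indices that are congruent modulo $5$, so that the supports of the $\varphi_k$ have disjoint interiors. For $\theta\in\mathbb R^{\mathcal K}$ with $|\theta_k|\le\bar\theta_k:=\sqrt{N2^{-k}}/16$, define $P_\theta=(F_\theta,G_\theta)$ by
$$
F_\theta=F-n^{-1/2}\sum_k\theta_k\varphi_k(F),\qquad G_\theta=G+m^{-1/2}\sum_k\theta_k\varphi_k(G).
$$
Samples from $P_\theta$ are obtained by giving the $U_i$ the density $1-n^{-1/2}\sum\theta_k\varphi_k'$ and the $V_j$ the density $1+m^{-1/2}\sum\theta_k\varphi_k'$. Both densities lie in $[1/2,3/2]$. Let $Z_\theta$ be the joint density of these $n+m$ variables. If $\theta_k\theta'_k\ge0$ for all $k$, then \eqref{tent} gives
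\begin{equation}\label{chi}
\EE_P[Z_\theta Z_{\theta'}]\le e^{34\langle\theta,\theta'\rangle},\qquad
\EE_P[Z_{\theta'}^2/Z_\theta]\le e^{68|\theta-\theta'|^2}.
\end{equation}

\begin{Lemm}\label{gain}
Let $\mu_k^+(s)=\ell\{t\in J_k\setminus S_P:3|z(t)|<s\}$, and define $\mu_k^-(s)$ in the same way with $J_k\cap S_P$. If $0\le\theta_k\le\bar\theta_k$ for all $k$, then
$$
\gamma(P_\theta)\ge\gamma(P)+\sum_k\mu_k^+(\theta_k),\qquad
\gamma(P_{-\theta})\le\gamma(P)-\sum_k\mu_k^-(\theta_k).
$$
\end{Lemm}
\textbf{Proof.} By \eqref{inS}, $S_{P_{-\theta}}\subset S_P\subset S_{P_\theta}$. Let $t\in J_k$ with $3|z(t)|<\theta_k$. Put $\ep=\theta_k2^{-k/2}/\sqrt n$ and $\ep'=\theta_k2^{-k/2}/\sqrt m$. Both numbers are at most $2^{-k}/16$, so $\varphi_k=2^{-k/2}$ at $t\pm\ep$ and at $t\pm\ep'$.

Since $z(t)>-\theta_k/3$, by \eqref{arcsine} some $x$ satisfies $F(x)<t+\ep$ and $G(x)>t-\ep'$. Then $F_\theta(x)<t<G_\theta(x)$, so $t\in S_{P_\theta}$.

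Since $z(t)<\theta_k/3$, every $x$ satisfies $F(x)>t-\ep$ or $G(x)<t+\ep'$. Then $F_{-\theta}(x)>t$ or $G_{-\theta}(x)<t$, so $t\notin S_{P_{-\theta}}$. \FIN

\noindent
\textbf{Proof of Theorem \ref{lower}.} Let $I$ be honest, $L=\EE_P\ell(I)$ and $\eta=(1-2\alpha)/4$. Constants depend only on $\alpha$. We write Steps 1 and 2 for $\mu_k=\mu_k^+$. They apply to $\mu_k^-$ after changing the sign of $\theta$.

{\it Step 1: one scale.} Take $\mathcal K=\{k\}$ and $0<s\le\bar\theta_k$. By \eqref{chi} there is $s_0=s_0(\alpha)>0$ such that the laws of the data under $P_\theta$ and $P_{\theta'}$ are within $2\eta$ in total variation whenever $\theta,\theta'\in[0,s]$ and $|\theta-\theta'|\le s_0$. Divide $[0,s]$ into $j=\lceil s/s_0\rceil$ equal steps. By Lemma \ref{gain}, one of the steps, say $[\theta,\theta']$, increases $\gamma$ by at least $\mu_k(s)/j$.

Under $P_\theta$, the interval $I$ contains both $\gamma(P_\theta)$ and $\gamma(P_{\theta'})$ with probability at least $1-2\alpha-2\eta=2\eta$. By the Cauchy--Schwarz inequality and \eqref{chi}, the same event has $\PP_P$-probability at least $4\eta^2e^{-34s^2}$. Since $j\le Ce^{s^2}$,
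\begin{equation}\label{onescale}
L\ge c_1\,\mu_k(s)e^{-35s^2}.
\end{equation}

{\it Step 2: many scales.} We perturb a sparse random set of scales and use the second moment method (see \cite{IS}). Fix $\mathcal K$ and numbers $0<s_k\le\bar\theta_k$. Put
$$
\nu_k=\mu_k(s_k)e^{-35s_k^2},\qquad V^2=\sum_{k\in\mathcal K}\nu_k^2e^{-34s_k^2},\qquad p_k=\frac{\eta\,\nu_ke^{-34s_k^2}}V\le\eta,
$$
where we may assume $V>0$. Let $\theta_k=s_k\zeta_k$, with independent Bernoulli$(p_k)$ variables $\zeta_k$. By \eqref{chi}, the second moment of the mixture density is at most
$$
\prod_k\big(1+p_k^2e^{34s_k^2}\big)\le e^{\eta^2}.
$$
So the mixture is within $\eta$ of $\PP_P$ in total variation.

By Lemma \ref{gain}, $\gamma(P_\theta)-\gamma(P)\ge W:=\sum\nu_k\zeta_k$. We have $\EE W=\eta V$, and \eqref{onescale} gives ${\rm Var}\,W\le\eta VL/c_1$. If $L<c_1\eta^2V/4$, Chebyshev's inequality shows that $W\ge\eta V/2$ with probability at least $1-\eta$. Then $I$ meets $[\gamma(P)+\eta V/2,\infty)$ with probability at least $1-\alpha-\eta$ under the mixture, and hence at least $1-\alpha-2\eta$ under $\PP_P$. With $\PP_P$-probability at least $2\eta$ it also contains $\gamma(P)$, so $L\ge\eta^2V$.

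In either case $L\ge cV$. Optimizing over the $s_k$ and $\mathcal K$, and adding the five residue classes, we obtain
\begin{equation}\label{manyscales}
L\ge c\Big(\sum_{k\ge1}(\lambda_k^\pm)^2\Big)^{1/2},\qquad\lambda_k^\pm:=\sup_{0<s\le\bar\theta_k}\mu_k^\pm(s)e^{-52s^2}.
\end{equation}

{\it Step 3: the bound $L\ge c/N$.} Let $\ep=2\eta/N$ and suppose that $N=n$. Modify $F$ in two ways: move its lowest mass $\ep$ to a point $x$, or move its highest mass $\ep$ to $-x$. As $x\to\infty$, the corresponding indices converge to
$$
\ep+\ell\{t<1-\ep:F^{-1}(t+\ep)>G^{-1}(t)\}\quad\mbox{and}\quad
\ell\{t<1-\ep:F^{-1}(t)>G^{-1}(t+\ep)\}.
$$
If $N=m$, modifying $G$ gives the same two limits. The second set is contained in the first, so the limits differ by at least $\ep$. Hence some pair $Q$ has $|\gamma(Q)-\gamma(P)|\ge\ep/3$, while $\PP_Q$ is within $N\ep=2\eta$ of $\PP_P$. As in Step 1, $L\ge2\eta\ep/3$.

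{\it Step 4: integration.} By Fubini's theorem,
$$
\int_{J_k\cap\{3|z|<\bar\theta_k\}}e^{-936z^2}
=\int_0^\infty(\mu_k^++\mu_k^-)(s\wedge\bar\theta_k)\,208\,s\,e^{-104s^2}ds\le2(\lambda_k^++\lambda_k^-).
$$
On the rest of $J_k$ we have $z^2\ge N\tau/48^2$. These remaining parts contribute at most $5/N$ in total to $\Lambda(1000)$. Together with \eqref{manyscales} and Step 3, this proves the theorem. \FIN

\noindent
\textbf{Proof of Corollary \ref{oracle}.} Write $\Lambda$ and $\Lambda_k$ for $\Lambda(1000)$ and $\Lambda_k(1000)$ at sizes $n,m$. By Theorem \ref{upper} and scaling, $\EE_P\ell(I_\alpha)\le64\Lambda/\alpha$. Since $\ell(J_k)=2^{-k}$, for every integer $K\ge1$,
$$
\Lambda\le\sqrt K\Big(\sum_k\Lambda_k^2\Big)^{1/2}+2^{-K}.
$$
Take $K=\lceil\log_2(2/L)\rceil$ and apply Theorem \ref{lower}, noting that $c_\alpha/N\le L\le1$. This gives (i).

For (ii), Lemma \ref{compare} gives $z^2\asymp N\tau^{2r-1}$ on a fixed neighbourhood of each endpoint. That neighbourhood contributes at most $CN^{-1/(2r-1)}$ to $\Lambda$, and a single block with $2^{-k}\asymp N^{-1/(2r-1)}$ already contributes this order. The rest of $(0,1)$ is covered by a fixed number of blocks. Hence $\Lambda\le C\max_k\Lambda_k\le CL$. \FIN

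For Theorem \ref{price} we place a near-contact at each of $K\asymp\log n$ scales. An interval designed for $P$ only has to check that the $K$ gaps have the anticipated values, and this leaves about $\sqrt K$ of their signs in doubt. Without knowledge of $P$, the number of positive gaps is uncertain by almost $K$. The second claim is proved with priors that have matching moments, a method due to \cite{LNS}.

\medskip\noindent
\textbf{Proof of Theorem \ref{price}.} Let $\mathcal K$ consist of the positive multiples $k$ of $5$ with $2^k\le n^{1/8}$, and put $K=\#\mathcal K\asymp\log n$. Let $D$ be the least odd integer with $D\ge\log K$. Set
$$
\ep=n^{-1/4},\qquad x_k=2^{-k},\qquad E_k=[x_k,x_k+\ep],\qquad E=\{0,1\}\cup\bigcup_{k\in\mathcal K}E_k .
$$
In this proof $P_\theta=(F_\theta,G)$, where for $x\in[0,1]$
$$
F_\theta(x)=x-n^{-1/2}\sum_k\theta_k\varphi_k(x),\qquad G(x)=x-\tfrac12\,{\rm dist}(x,E).
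$$
Each $\theta_k$ belongs to $\{-1+2j/D:0\le j\le D\}$, so $1/D\le|\theta_k|\le1$. For large $n$ both densities lie in $[1/2,3/2]$, and $G-F_\theta=\theta_k\sqrt{x_k/n}$ on $E_k$. The quantities $d,R,\beta$ refer to two samples of size $n$. Put $\gamma_\theta=\ep\,\#\{k:\theta_k>0\}$.

{\it Step 1: the index near $P_\theta$.} Let $Q=(\tilde F,\tilde G)$ satisfy $d(Q,P_\theta)\le2R$, and put $y_k=\sqrt{n/x_k}\,(\tilde G-\tilde F)(x_k)$. We claim that, for large $n$,
\begin{equation}\label{stable}
|\gamma(Q)-\gamma_\theta|\le\ep\,\big(4D^2|y-\theta|^2+1\big).
\end{equation}
Let $\omega=(2R+1)/\sqrt n$. By \eqref{arcsine}, $\tilde F$ is uniformly within $\omega$ of the uniform d.f., and $\tilde G$ is within $\omega$ of $G$. By \eqref{inS}, every $t\in S_Q$ then has ${\rm dist}(t,E)\le5\omega$.

Now let $t\in E_k$ be at distance more than $\omega$ from the ends of $E_k$. Then $x=\tilde G^{-1}(t)$ lies in $E_k$. Applying \eqref{arcsine} to the masses of $(x_k,x]$ and of $\{x\}$, we get
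$$
\sqrt{n/x_k}\,\big(t-\tilde F(x)\big)=y_k+O(Rn^{-1/16})=y_k+o(1/D).
$$
If $|y_k-\theta_k|\le1/(2D)$, it follows that $t\in S_Q$ exactly when $\theta_k>0$. At most $4D^2|y-\theta|^2$ indices violate this condition. The levels not yet accounted for have measure $O(K\omega)=o(\ep)$. This proves \eqref{stable}. In particular $|\gamma(P_\theta)-\gamma_\theta|\le\ep$.

{\it Step 2: an interval designed for $P_\theta$.} Split each sample into halves, and let $\hat y^{(1)},\hat y^{(2)}$ be the resulting independent unbiased estimators of $y$. For $Q$ as in Step 1, the entries of their covariance matrices are bounded by $C2^{-|j-k|/2}$, so these matrices have bounded operator norm. Thus $\hat v=\langle\hat y^{(1)}-\theta,\hat y^{(2)}-\theta\rangle$ has mean $|y-\theta|^2$ and variance at most $C(K+|y-\theta|^2)$. By Chebyshev's inequality,
$$
\PP_Q\big(|y-\theta|^2\le2\hat v^++C_\alpha\sqrt K\big)\ge1-\alpha .
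$$
If $d(\hat P,P_\theta)>R$, report $[0,1]$. Otherwise report the interval with centre $\gamma_\theta$ and radius $\ep\{4D^2(2\hat v^++C_\alpha\sqrt K)+1\}$.

This interval is honest. Coverage follows from \eqref{stable} when $d(Q,P_\theta)\le2R$, and from Lemma \ref{multiscale} and the triangle inequality for all other $Q$. Under $P_\theta$ we have $y=\theta$, so $\EE\hat v^+\le C\sqrt K$. Therefore
\begin{equation}\label{tailored}
L_{n,n}(P_\theta)\le\beta+C\ep D^2\sqrt K\le C\ep D^2\sqrt K\qquad\mbox{for every }\theta.
\end{equation}

{\it Step 3: two indistinguishable mixtures.} Let $J$ be binomial$(D,1/2)$. Let $\pi_0$ and $\pi_1$ be the laws of $-1+2J/D$ given that $J$ is even and odd, respectively. Since $\pi_0-\pi_1$ is a finite difference of order $D$, the two laws have the same moments of order less than $D$. Also,
$$
|\pi_0(0,1]-\pi_1(0,1]|=2^{1-D}\Big|\sum_{j\le(D-1)/2}(-1)^j\binom Dj\Big|=2^{1-D}\binom{D-1}{(D-1)/2}\ge\frac c{\sqrt D}.
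$$
Draw the $\theta_k$ independently, all from $\pi_0$ or all from $\pi_1$. The standard deviation of $\gamma_\theta$ is at most $\ep\sqrt K=o(\ep K/\sqrt D)$. So there are numbers $g_0,g_1$ with $g_1-g_0\ge c\ep K/\sqrt D$ such that, with probability $1-o(1)$, $\gamma(P_\theta)\le g_0$ under one prior and $\gamma(P_\theta)\ge g_1$ under the other.

To compare the two mixtures, change the prior of one coordinate at a time. Fix all coordinates except $\theta_k$. The likelihood ratio of the data with respect to $\theta_k=0$ is
$$
\prod_{i\le Mn}\big(1-\theta_kn^{-1/2}\varphi_k'(X_i)\big)=\sum_j\theta_k^jH_j .
$$
When $\theta_k=0$, the variables $\varphi_k'(X_i)$ are independent and centred, with variance at most $17$. So the $H_j$ are orthogonal and $\EE H_j^2\le(17M)^j/j!$. The terms with $j<D$ cancel between the two priors. Hence the total variation distance between the mixtures is at most
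$$
K\Big(\sum_{j\ge D}\frac{(17M)^j}{j!}\Big)^{1/2},
$$
which tends to $0$ because $K\le e^D$.

An honest $I$ therefore contains $[g_0,g_1]$ with probability at least $1-2\alpha-o(1)$ under either mixture. Consequently $\EE_{P_\theta}\ell(I)\ge c\ep K/\sqrt D$ for some $\theta$. Comparison with \eqref{tailored} gives the factor $c\sqrt K/D^{5/2}$. \FIN

\subsection{Some examples and extensions}\label{examples}

In the examples $n\asymp m$ and the pairs have power tails. The order of $\Lambda(c)$ follows from Lemma \ref{compare} and does not depend on $c$. By Theorem \ref{upper} and the proof of Corollary \ref{oracle} (ii), we then have $\EE_P\ell(I_\alpha)\asymp L_{n,m}(P)\asymp\Lambda(1)$, all at the same sample sizes.

\begin{Ejem}{\rm
Suppose that $\delta$ has finitely many zeros in $(0,1)$, all of them regular contact points in the sense of \cite{BCM}. Thus $h$ is Lipschitz near each zero $t_0$, and $|h(t)|$ behaves like a power of $|t-t_0|$ on each side. Let $r$ be the largest of these powers and $r'$ the larger tail exponent. Then
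$$
L_{n,m}(P)\asymp N^{-1/(2r)}+N^{-1/(2r'-1)},
$$
where the first term is absent if there is no inner zero. These are the rates of the limit theorems in \cite{BCM}. For a nonzero shift of a normal law, $r'=1$ and the optimal length is of order $1/N$. For a nonzero shift of Student's $t_\nu$ law, $r'=1+1/\nu$ (see \cite{BCM}) and the optimal length is of order $N^{-\nu/(\nu+2)}$.
}\end{Ejem}

\begin{Ejem}{\rm
Let the tail exponents equal $1$, and let the zero set of $\delta$ be a compact set $\Gamma\subset(0,1)$ with $\ell\{t:{\rm dist}(t,\Gamma)\le\ep\}\asymp\ep^{1-s}$ as $\ep\to0$. A self-similar Cantor set of dimension $s$ is an example. If $h$ is Lipschitz and $|h|\asymp{\rm dist}(\cdot,\Gamma)^r$ near $\Gamma$, the optimal length is of order $N^{-(1-s)/(2r)}$. If instead $\Gamma=\{t_0\}$ and $|h(t)|=\exp(-1/|t-t_0|)$ near $t_0$, it is of order $1/\log N$.
}\end{Ejem}

\begin{Nota}{\rm
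The proof of Theorem \ref{upper} does not use independence between the two samples, so the theorem also holds for paired data. In addition, on the single event $\{\Delta\le\hat\rho\}$ we have
$$
\ell(A\cap\{\hat z>\kappa\})-\hat\rho\le\ell(A\cap S_P)\le\ell(A\cap\{\hat z\ge-\kappa\})+\hat\rho
$$
for all Borel sets $A$. A range of quantiles can therefore be chosen after seeing the data. This is an analogue of the post hoc bounds of \cite{GW} for a continuum of hypotheses, a setting studied in \cite{BDR}.
}\end{Nota}

\section{Attaining the power envelope}\label{efficiency}

We lower the threshold $\kappa$ as far as the pairs compatible with the data allow. Maximizing a critical value over a preliminary confidence set is an idea of Berger and Boos \cite{BB}. Estimated contact sets play a related role in the asymptotic dominance tests of \cite{LSW}. Our preliminary set controls the mass of every interval, in the spirit of \cite{Dum}. It thereby determines the slopes of $F$ and $G$ at scale $N^{-1/2}$, even though the pairs it contains need not be smooth.

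In this section $\kappa$ and $\hat\rho$ are computed at level $\alpha/2$, so that $U=\ell\{\hat z\ge-\kappa\}+\hat\rho$ is the upper end of $I_{\alpha/2}$. Define
\begin{align*}
T_s&=\min\big\{\ell\{\hat z\ge-s\}+e_N,\ U\big\},\\
s(Q)&=\min\big\{s\ge0:\PP_Q(\gamma(Q)\le T_s)\ge1-\alpha+\beta\big\},\\
\hat s&=\sup\{s(Q):d(Q,\hat P)\le R\},\qquad\qquad\overline\gamma=T_{\hat s}.
\end{align*}
The map $s\mapsto T_s$ is nondecreasing and right-continuous, and $T_s\ge\min(1,U)$ for $s\ge2\sqrt{n\vee m}$. So the minimum defining $s(Q)$ exists by Theorem \ref{upper}. All these objects are invariant under increasing homeomorphisms of $\mathbb R$. Hence $\overline\gamma$ depends only on the ordering of the pooled sample, ties included, and in particular is measurable.

\medskip\noindent
\textbf{Proof of Theorem \ref{envelope} (i).} By definition $\overline\gamma\le U$. Outside an event of probability at most $\beta$ we have $d(P,\hat P)\le R$, and then $\overline\gamma\ge T_{s(P)}$. The coverage is thus at least $(1-\alpha+\beta)-\beta$. \FIN

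From now on we assume the hypotheses of part (ii). Let $\lambda_1,\lambda_2$ be the limits of $\sqrt{n/N}$ and $\sqrt{m/N}$, and put $f_i=f(x_i)$, $g_i=g(x_i)$. By Lemma \ref{compare}, $|z_P|\ge c\sqrt N\tau^{r-1/2}$ near the endpoints. Since $r<3/2$, we can choose closed intervals $W_i$ centred at $t_i$, shrinking slowly to $t_i$, with union $W$ such that for large $N$
\begin{equation}\label{outside}
|z_P(t)|\ge\log N\quad\mbox{if }\tau(t)\ge e_N/2\mbox{ and }t\mbox{ is not in the interior of }W.
\end{equation}
Note that $R=o(\log N)$. Below, $Q=Q_N=(\tilde F,\tilde G)$ is an arbitrary sequence of pairs with $d(Q,P)\le2R$.

\begin{Lemm}\label{local}
Let $Q^*=(\tilde F-n^{-1/2}A_N(\tilde F),\ \tilde G+m^{-1/2}B_N(\tilde G))$ be pairs of d.f.'s, where $A_N,B_N$ converge uniformly on $[0,1]$ to continuous functions $A,B$. Then, uniformly for $t\in W_i$ and bounded $u$,
$$
z_{Q^*}(t+u/\sqrt N)=z_Q(t)+c_iu+\xi_i(A,B)+o(1),
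$$
where
$$
c_i=\vartheta'(t_i)\frac{\lambda_1\lambda_2(g_i-f_i)}{\lambda_1f_i+\lambda_2g_i},\qquad
\xi_i(A,B)=\vartheta'(t_i)\frac{\lambda_2g_iA(t_i)+\lambda_1f_iB(t_i)}{\lambda_1f_i+\lambda_2g_i}.
$$
\end{Lemm}
\textbf{Proof.} Let $a,b$ be the two terms defining $z_Q(t)$, and let $x_t=\sup\{x:a(x)>b(x)\}$. Since $\tilde F\to F$ and $\tilde G\to G$ uniformly, $x_t\to x_i$ uniformly over $t\in W_i$. By \eqref{arcsine}, the atoms of $\tilde F,\tilde G$ are $O(R^2/N)$, so the jumps of $a,b$ at $x_t$ are $o(1)$. Hence $a(x_t)$ and $b(x_t)$ both equal $z_Q(t)+o(1)$.

Again by \eqref{arcsine}, the masses that $\tilde F$ and $F$ give to an interval of length $O(N^{-1/2})$ near $x_i$ differ by $O(RN^{-3/4})$. The same holds for $\tilde G$ and $G$. So at $x=x_t+y/\sqrt N$, uniformly for bounded $y$, the two terms defining $z_{Q^*}(t+u/\sqrt N)$ are
\begin{align*}
&z_Q(t)+\vartheta'(t_i)\big[\lambda_1(u-f_iy)+A(t_i)\big]+o(1),\\
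&z_Q(t)+\vartheta'(t_i)\big[\lambda_2(g_iy-u)+B(t_i)\big]+o(1).
\end{align*}
The two lines cross at a bounded value of $y$. The first term is nonincreasing in $x$ and the second is nondecreasing, so the supremum of their minimum is the value at the crossing, up to $o(1)$. This value is the one stated. \FIN

For ${\bf s}\in\mathbb R^k$ put
$$
\Psi_Q({\bf s})=\ell(S_Q\setminus W)+\sum_i\ell\{t\in W_i:z_Q(t)\ge-s_i\}.
$$
We write $\Psi_Q(s)$ when all coordinates equal $s$. Note that $\Psi_Q(0)\ge\gamma(Q)$ and $\Psi_P(0)=\gamma(P)$. Let $\bar s=s_1$ if $k=1$. Otherwise let $\bar s$ be the average of the $s_i$ with weights proportional to $1/|c_i|$.

\begin{Lemm}\label{scalar}
For fixed ${\bf s}$ and $\ep>0$, eventually $\Psi_Q(\bar s-\ep)\le\Psi_Q({\bf s})\le\Psi_Q(\bar s+\ep)$.
\end{Lemm}
\textbf{Proof.} This is trivial for $k=1$. Suppose that all $c_i$ are nonzero, so that $h$ changes sign at each $t_i$. By \eqref{outside} and Lemma \ref{basic} b), $z_Q$ takes values of opposite signs at the ends of $W_i$, with absolute values tending to infinity. It thus has a zero $t_i'\in W_i$, whose distance to the ends is of larger order than $N^{-1/2}$. Iterating Lemma \ref{local} with $A_N=B_N=0$ gives $z_Q(t_i'+u/\sqrt N)=c_iu+o(1+|u|)$ throughout $W_i$. Therefore
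\begin{equation}\label{linear}
\Psi_Q({\bf s})=\gamma(Q)+N^{-1/2}\Big(\bar s\sum_i|c_i|^{-1}+o(1)\Big),
\end{equation}
which implies the claim. \FIN

\noindent
\textbf{Proof of Theorem \ref{envelope} (ii).} When sampling from $Q$, the empirical pair has the form $Q^*$ of Lemma \ref{local}, where $-A_N$ and $B_N$ are the uniform empirical processes. By Donsker's theorem and almost sure representation, we may assume that they converge uniformly to independent Brownian bridges. The $\xi_i=\xi_i(A,B)$ are then jointly Gaussian and centred, with variances at most $1/4$. Their average $\bar\xi$ has standard deviation $\sigma\in(0,1/2]$.

Fix $s\in\mathbb R$ and $\ep>0$. By \eqref{outside} and Lemmas \ref{basic} and \ref{multiscale}, with probability tending to one the sets $\{\hat z\ge-s\}$ and $S_Q$ agree on $\{\tau\ge e_N/2\}\setminus W$. On $W_i$ we have $\hat z=z_Q+\xi_i+o(1)$. The remaining levels have measure $e_N$. By Lemma \ref{scalar}, with probability tending to one,
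\begin{equation}\label{sandwich}
\Psi_Q(s+\bar\xi-\ep)\le\ell\{\hat z\ge-s\}+e_N\le\Psi_Q(s+\bar\xi+\ep)+2e_N .
\end{equation}

{\it Step 1: the calibrated threshold.} We have $\sigma q_\alpha<\kappa$. Fix $s\in(\sigma q_\alpha,\kappa)$. We show that $s(Q)\le s$ eventually. Passing to a subsequence, we may assume that $\min_W|z_Q|$ either stays bounded or tends to infinity.

In the first case, Lemma \ref{local} shows that $\hat z$ is bounded in probability on an interval of length $N^{-1/2}$. With probability tending to one we then have $\hat\rho\ge e_N$, and so $T_s=\ell\{\hat z\ge-s\}+e_N$. By \eqref{sandwich},
$$
\liminf\PP_Q(\gamma(Q)\le T_s)\ge\Phi(s/\sigma)>1-\alpha.
$$
In the second case, with probability tending to one, $\hat z\ge-s$ on all of $S_Q\cap\{\tau\ge e_N/2\}$. The first term in $T_s$ is then at least $\gamma(Q)$. By Theorem \ref{upper}, the lower limit of the coverage is at least $1-\alpha/2$.

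Since $\beta\to0$, in both cases $s(Q)\le s$ eventually. The sequence $Q$ was arbitrary. Under $P$, every pair in the supremum defining $\hat s$ is within $2R$ of $P$ with probability at least $1-\beta$. Thus
\begin{equation}\label{shat}
\hat s\le\sigma q_\alpha+o_{\PP}(1).
\end{equation}

{\it Step 2: the power of the test.} Take any sequence $\gamma_N\in(\gamma(P)+2e_N,1]$, and let $v_N=\inf\{s:\Psi_P(s)\ge\gamma_N\}\in[0,\infty]$. Passing to a subsequence, we may assume that $v_N\to v\in[0,\infty]$. We claim that, for each fixed $s<v$, eventually
\begin{equation}\label{slack}
\Psi_P(s)+2e_N<\gamma_N .
\end{equation}
This is clear if $\Psi_P(s)\le\gamma(P)$. Otherwise $s>0$, and $z_P$ is negative on one side of some $t_i$ in $W_i$. On that side $z_P$ goes from $0$ to at most $-\log N$, with Lipschitz constant $O(\sqrt N)$. For fixed $s'\in(s,v)$ this gives $\Psi_P(s)+cN^{-1/2}\le\Psi_P(s')<\gamma_N$, and \eqref{slack} follows.

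Combining \eqref{sandwich} for $Q=P$ with \eqref{shat} and \eqref{slack}, we obtain
\begin{equation}\label{power}
\liminf\PP_P(\overline\gamma<\gamma_N)\ge\PP(\sigma q_\alpha+\bar\xi<v)=\Phi(v/\sigma-q_\alpha).
\end{equation}

{\it Step 3: no test does better.} We may assume $v<\infty$. Fix $v'>v$. Write $\bar\xi(A,B)=\sum_i(a_iA(t_i)+b_iB(t_i))$, where $a_i,b_i>0$, and take the deterministic functions
$$
A(u)=\frac{v'}{\sigma^2}\sum_ia_i(u\wedge t_i-ut_i),\qquad B(u)=\frac{v'}{\sigma^2}\sum_ib_i(u\wedge t_i-ut_i).
$$
Since $u\wedge t-ut$ is the covariance of the Brownian bridge, we have $\bar\xi(A,B)=v'$ and $\int_0^1(A'^2+B'^2)=(v'/\sigma)^2$.

For large $N$, $P^*=(F-n^{-1/2}A(F),\,G+m^{-1/2}B(G))$ is a pair of d.f.'s. As $A,B\ge0$, we have $S_{P^*}\supset S_P$. For $v<v''<v'$, Lemmas \ref{local} and \ref{scalar} then give $\gamma(P^*)\ge\Psi_P(v'')\ge\gamma_N$ eventually. So $P^*$ belongs to the null hypothesis.

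The log-likelihood ratio of $P^*$ to $P$ is
$$
\sum_{i\le n}\log\big(1-n^{-1/2}A'(U_i)\big)+\sum_{j\le m}\log\big(1+m^{-1/2}B'(V_j)\big).
$$
Under $P$ it is asymptotically normal, with variance $(v'/\sigma)^2$ and mean $-(v'/\sigma)^2/2$. By the Neyman--Pearson lemma and Le Cam's third lemma \cite[Chapters 6 and 15]{vdV}, a test with level $\alpha$ at $P^*$ has power at most $\Phi(v'/\sigma-q_\alpha)+o(1)$ at $P$. Letting $v'\downarrow v$ gives
$$
\limsup\Pi_{n,m}(P,\gamma_N)\le\Phi(v/\sigma-q_\alpha).
$$
By part (i), $\PP_P(\overline\gamma<\gamma_N)\le\Pi_{n,m}(P,\gamma_N)$. Together with \eqref{power}, this completes the proof. \FIN

\begin{Nota}{\rm
Suppose that all the crossings are simple, and put $\sigma_\gamma=\sigma\sum_i|c_i|^{-1}$. Relations \eqref{linear} and \eqref{sandwich} show that $\sqrt N(\hat\gamma-\gamma(P))$ is asymptotically centred normal with variance $\sigma_\gamma^2$, in agreement with \cite{BCM}. With \eqref{shat} they give
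$$
\overline\gamma\le\hat\gamma+q_\alpha\sigma_\gamma N^{-1/2}+o_{\PP}(N^{-1/2}).
$$
This is the comparison with the normal bound announced in the Introduction.
}\end{Nota}

\appendix
\section*{Appendix.}
\section{Deviation inequalities on the arcsine scale}

\begin{Lemm}\label{binomial}
If $n\hat p$ is binomial$(n,p)$ and $y\ge0$, then for either sign
$$
\PP\big(\pm\sqrt n\,[\vartheta(\hat p)-\vartheta(p)]\ge y\big)\le e^{-y^2}.
$$
\end{Lemm}
\textbf{Proof.} By Chernoff's bound, the tail of $\hat p$ beyond $q$ is at most $e^{-nK(q,p)}$, where $K(q,p)$ is the Kullback--Leibler divergence between the two Bernoulli laws. By Jensen's inequality,
$$
K(q,p)\ge-2\log\big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\big)=-2\log\cos(\vartheta(q)-\vartheta(p)).
$$
The last expression is at least $(\vartheta(q)-\vartheta(p))^2$. \FIN

\begin{Lemm}\label{multiscale}
For every pair $P$ and all $n,m$, $\PP_P(d(\hat P,P)>R)\le\beta$.
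\end{Lemm}
\textbf{Proof.} The preimage of an interval under $F^{-1}$ is an interval, so it suffices to treat uniform samples. Every subinterval of $(0,1)$ lies between two intervals with ends in $\{0,1/n,\dots,1\}$, the inner one possibly empty, whose lengths differ from its own by at most $2/n$. By \eqref{arcsine}, such a change of length changes $\sqrt n\,\vartheta$ by at most $\pi/\sqrt2<3$. There are at most $n^2$ nondegenerate grid intervals. Lemma \ref{binomial} and a union bound over both samples give
$$
\PP_P(d(\hat P,P)>R)\le2(n^2+m^2)e^{-(R-3)^2}\le\beta.
$$
\FIN

\end{document}
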